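\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=,citecolor=]{hyperref}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{A criterion for formality of cochains on $BG$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact Lie group $G$ and a field $\kk$ of odd characteristic $p$, the
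$A_\infty$ algebra $C^*(BG;\kk)$ is formal if and only if $H^*(BG;\bZ)$ has no
$p$-torsion. In particular it is never formal for a finite group of order
divisible by $p$. In characteristic two we give necessary and sufficient
conditions for groups with an odd number of components, and for finite groups
with no quaternion section.
\end{abstract}

\maketitle

\section{Introduction}

Benson and Greenlees~\cite{BG:formal} proved that the mod $p$ cochains on the
classifying space of a compact Lie group $G$ with maximal torus $T$ form a formal
$A_\infty$ algebra whenever $p$ does not divide $|N_G(T)/T|$. Under the same
hypothesis, Horel~\cite{Horel} obtained formality as an $E_2$ algebra. We replace
this hypothesis by a condition that is both necessary and sufficient. This is
done for every compact Lie group if $p$ is odd, and for those with an odd number
of components if $p=2$.

Finite groups show that necessity is not automatic. In characteristic two the
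cochains are formal for $SL(2,3)$ and $M_{11}$, although the cohomology rings
are not polynomial~\cite{Benson:tame}. The paper~\cite{BG:formal} ends by asking
whether a finite group of order divisible by an odd prime $p$ can have formal
mod $p$ cochains. We show that it cannot.

Throughout, $G$ is a compact Lie group with identity component $G_0$ and
component group $\pi_0G$. Cochains and cohomology have coefficients in a field
$\kk$ of characteristic $p>0$ unless others are shown, and are graded
cohomologically. The word formal, unqualified, means formal as an $A_\infty$
algebra, or equivalently as a differential graded (DG) algebra. Modules, prime
ideals and localisations are graded. For an abelian group $T$, we write $T[p]$
for the subgroup of elements of order dividing $p$.

The method is to compare the homological dimension of the cochains with that of
the cohomology, one prime ideal at a time. If an elementary abelian $p$-subgroup
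$E$ has $p$-nilpotent centraliser, then $C^*BG$ has finite weak dimension at the
prime defined by $E$. Formality passes this property to $H^*BG$, and we deduce
that $H^*BC_G(E)$ is a polynomial ring. The rest is group theory, and consists of
finding enough $p$-nilpotent centralisers. The outcome is as follows.

\begin{theorem}\label{th:main}
Let $G$ be a compact Lie group, and if $p=2$ assume that $|\pi_0G|$ is odd. Then
$C^*BG$ is formal if and only if $p$ does not divide $|\pi_0G|$ and $H^*BG_0$ is
a polynomial ring.
\end{theorem}

For odd primes the criterion takes several other forms.

\begin{theorem}\label{th:odd}
If $p$ is odd, the following are equivalent for a compact Lie group $G$.
\begin{enumerate}
\item $C^*BG$ is formal as an $A_\infty$ algebra.
\item $C^*BG$ is formal as an $E_2$ algebra.
\item $H^*(BG;\bZ)$ has no $p$-torsion.
\item $p$ does not divide $|\pi_0G|$, and $H^*(G_0;\bZ)$ has no $p$-torsion.
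\end{enumerate}
In particular, for $G$ finite, $C^*BG$ is formal if and only if $p$ does not
divide $|G|$.
\end{theorem}

For $p=2$ and $|\pi_0G|$ even, the criterion of Theorem~\ref{th:main} is false, and
we do not obtain a full classification. We do show that the quaternion group
$Q_8$, which lies in both $SL(2,3)$ and $M_{11}$, is involved in every finite
example beyond the elementary abelian ones.

\begin{theorem}\label{th:Q8}
Let $p=2$, and let $G$ be a finite group with no section isomorphic to $Q_8$. Then
$C^*BG$ is formal if and only if the Sylow $2$-subgroups of $G$ are elementary
abelian.
\end{theorem}

Sufficiency is the easier direction, and is dealt with in
Section~\ref{se:poly}. The obstruction to formality is set up in
Sections~\ref{se:cent} and~\ref{se:weak}, and applied in Sections~\ref{se:odd}
and~\ref{se:two}. Section~\ref{se:final} discusses related work and the limits
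of the results.

\section{Polynomial cohomology}\label{se:poly}

We shall use the following theorem of Borel~\cite{Borel} several times.

\begin{theorem}\label{th:Borel}
For a connected compact Lie group $K$, the following are equivalent:
$H^*(K;\bZ)$ has no $p$-torsion; $H^*BK$ is a polynomial ring on generators of
even degree; every elementary abelian $p$-subgroup of $K$ lies in a torus.
\end{theorem}

The next lemma is a coprime action argument, in the manner of Glauberman's fixed
point lemma.

\begin{lemma}\label{le:average}
Let a finite $p'$-group $\pi$ act on a DG $\kk$-algebra $B$. If $B$ is formal then
so is $B^\pi$.
\end{lemma}
\begin{proof}
Put $H=H^*B$. By Maschke's theorem there is an equivariant contraction of $B$ onto
$H$. Homotopy transfer gives a $\pi$-invariant minimal $A_\infty$ structure $m$ on
$H$ and an equivariant $A_\infty$ quasi-isomorphism $(H,m)\to B$. As $B$ is formal,
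there is an $A_\infty$ isomorphism $f\colon(H,m)\to(H,m_2)$ with $f_1$ the identity.
It suffices to make $f$ equivariant, since we may then restrict to fixed points.

Suppose that $n\ge2$ and $f_i$ is invariant for $i<n$. Let $U_n$ be the group of
$A_\infty$ automorphisms $u$ of $(H,m_2)$ with $u_1$ the identity and $u_i=0$ for
$1<i<n$. The map $u\mapsto u_n$ is additive on $U_n$, and composing $f$ with $u$
adds $u_n$ to $f_n$ without changing the earlier components. For $g\in\pi$, the
automorphism $u(g)={}^gf\circ f^{-1}$ lies in $U_n$, and $u(g)_n={}^gf_n-f_n$.
Choose an integer $a$ with $a|\pi|\equiv1\pmod p$, and put
$u=(\prod_gu(g))^a$, the product being taken in any order. Then
\[ (u\circ f)_n=\frac1{|\pi|}\sum_{g\in\pi}{}^gf_n \]
is invariant. Replace $f$ by $u\circ f$ and continue. Each component changes only
finitely often, and the limit is an equivariant isomorphism.
\end{proof}

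\begin{theorem}\label{th:sufficient}
Suppose that $G$ has an open normal subgroup $N$, of index prime to $p$, such that
$H^*BN$ is a polynomial ring. Then $C^*BG$ is formal. If the generators have even
degree then it is formal as an $E_2$ algebra.
\end{theorem}
\begin{proof}
The group $\pi=G/N$ acts on $B=C^*(EG/N)$, with $B^\pi=C^*BG$. Cochains on a space
with polynomial cohomology are formal, by Stasheff and
Halperin~\cite[Theorem~9]{SH}. So Lemma~\ref{le:average} gives the first statement.

For the second we may take $\kk=\bF_p$ and then extend scalars.
Horel~\cite[Theorem~4.4]{Horel} proves that a diagram of $E_2$ algebras over $\bF_p$
is formal as a diagram, provided that its cohomology is the symmetric algebra on a
diagram of finite dimensional evenly graded vector spaces, and is injective as a
diagram of vector spaces. By Maschke's theorem, both conditions hold for the action
of $\pi$ on $B$. Now take fixed points.
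\end{proof}

\section{Centralisers}\label{se:cent}

Fix an elementary abelian $p$-subgroup $E$ of $G$, of rank $r\ge0$, and put
\[ C=C_G(E),\qquad R=H^*BG,\qquad S=H^*BC. \]
Let $P$ be the quotient of $H^*BE$ by its nilradical, a polynomial ring on $r$
generators. Let $\fp\subseteq R$ and $\fq\subseteq S$ be the kernels of restriction
to $P$. We first show that $R\to S$ is \'etale at $\fq$, and then move from $\fq$ to
the maximal ideal of $S$. The techniques are familiar from Quillen~\cite{Quillen},
Broto and Henn~\cite{BH}, and Dwyer and Wilkerson~\cite{DW}.

\begin{proposition}\label{pr:etale}\
\begin{enumerate}
\item $S_\fq$ is faithfully flat over $R_\fp$.
\item For $S_\fq$-modules $X$ and $Y$, $\Tor^S_s(Y,X)$ is a direct summand of
$\Tor^R_s(Y,X)$.
\item If $R$ is concentrated in even degrees then so is $S_\fq$.
\end{enumerate}
\end{proposition}
\begin{proof}
Embed $G$ in a unitary group $U$. Then $L=C_U(E)$ is a product
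$\prod_\chi U(n_\chi)$ indexed by characters of $E$. Put $D=H^*BL$, and let $\fr$ be
the kernel of $D\to P$. The Borel construction for the action of $L$ on $M=U/G$ is
the homotopy pullback of $BL\to BU\leftarrow BG$, so the Leray--Hirsch theorem gives
\[ H^*_L(M)\cong D\otimes_{H^*BU}R. \]

Suppose that $x\in M$ is not fixed by $E$. Since $E$ is central in $L$, the space of
functions on $L/L_x$ contains an irreducible representation $V$ on which $E$ acts by
a non-trivial character $\chi$. Frobenius reciprocity gives $V^{L_x}\ne0$. So the
Euler class of $V$ restricts to zero on $L_x$, while its image $c_1(\chi)^{\dim V}$
in $P$ is non-zero. The localisation theorem~\cite[Theorem~III.1]{Hsiang} therefore
shows that $H^*_L(M)_\fr\to H^*_L(M^E)_\fr$ is an isomorphism.

The orbit $L/C$ of the base point is closed in $M^E$. It is also open, because on
tangent spaces we have
$(\mathfrak u/\mathfrak g)^E=\mathfrak u^E/\mathfrak g^E$. Hence $S_\fr$ is a direct
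factor of $D_\fr\otimes_{H^*BU}R$. Note that $\fq$ lies over $\fr$.

The map $H^*BU\to D$ expresses the Chern polynomial of $U$ as the product of the
Chern polynomials of the groups $U(n_\chi)$. Its Jacobian determinant $\delta$ is,
up to sign, the product of their pairwise resultants. The image of $\delta$ in $P$ is
thus a product of factors $c_1(\chi)-c_1(\chi')$ with $\chi\ne\chi'$, and so
$\delta\notin\fr$. We conclude that $S_\fq$ is a localisation of
\[ R'=D[\delta^{-1}]\otimes_{H^*BU}R. \]
This proves (3). Since $D$ is free over $H^*BU$, and a flat local homomorphism is
faithfully flat, it also proves (1).

Finally, $D[\delta^{-1}]$ is \'etale over $H^*BU$, so the multiplication
$R'\otimes_RR'\to R'$ splits as a map of bimodules. Thus $X$ is a summand of
$R'\otimes_RX$, and $\Tor^S_s(Y,X)=\Tor^{R'}_s(Y,X)$ is a summand of
$\Tor^{R'}_s(Y,R'\otimes_RX)=\Tor^R_s(Y,X)$.
\end{proof}

\begin{lemma}\label{le:translate}\
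\begin{enumerate}
\item The map $S\to S_\fq$ is injective.
\item Suppose that for some $d$ we have $\Tor^S_s(Y,X)=0$ for all $s\ge d$ and all
$S_\fq$-modules $X$ and $Y$. Then $S$ is a polynomial ring.
\end{enumerate}
\end{lemma}
\begin{proof}
The automorphism $(e,c)\mapsto(e,ec)$ of $E\times C$ induces a $P$-algebra
automorphism $\phi$ of $P\otimes S$. Let $\varepsilon\colon P\otimes S\to P$ come
from the augmentation of $S$. Then $\rho=\varepsilon\phi$ is given by
$\rho(a\otimes x)=a\res(x)$.

If $x\in S$ is homogeneous and not in $\fq$, then $\phi(1\otimes x)$ is congruent to
$\res(x)\otimes1\ne0$ modulo $P\otimes S^{>0}$. Considering terms of lowest degree in
$S$, we see that it is not a zero divisor. So neither is $x$, which proves (1).

For (2), let $F$ be the graded field of fractions of $P$, and write $F_\rho$ and
$F_\varepsilon$ for the $P\otimes S$-modules obtained from it using $\rho$ and
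$\varepsilon$. The restriction of $F_\rho$ to $S$ is an $S_\fq$-module. The Koszul
resolution of $P$ as a bimodule gives a resolution of $F_\rho$, of length $r$, by sums
of shifts of $(P\otimes S)\otimes_SF_\rho$. So for $s\ge d+r$ we have
\[ 0=\Tor_s^{P\otimes S}(F_\rho,F_\rho)\cong
\Tor_s^{P\otimes S}(F_\varepsilon,F_\varepsilon)\cong F\otimes\Tor^S_s(\kk,\kk). \]
If $p$ is odd and $x\in S$ is indecomposable of odd degree, then $\kk[x]/(x^2)$ is an
algebra retract of $S$, contradicting this vanishing. So in every case $S$ is a
strictly commutative, finitely generated, connected graded algebra of finite global
dimension. By Serre's theorem it is a polynomial ring.
\end{proof}

\section{Weak dimension}\label{se:weak}

In this section, DG modules are regarded as objects of the derived category, and
their tensor products are derived. A \emph{ghost} is a map that is zero in
cohomology. We use a local version of the ghost dimension of Hovey and
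Lockridge~\cite{HL}.

\begin{definition}
Let $A$ be a DG algebra with graded commutative cohomology, and let $\fp$ be a prime
of $H^*A$. A DG module is \emph{$\fp$-local} if its cohomology is an
$(H^*A)_\fp$-module. We say that $A$ has \emph{weak dimension less than $d$ at $\fp$}
if, for every right module $Y$ and every sequence of ghosts $X_0\to\dots\to X_d$ of
$\fp$-local left modules, the map $Y\otimes_AX_0\to Y\otimes_AX_d$ is zero in
cohomology.
\end{definition}

This depends only on the associative structure of $A$, up to quasi-isomorphism. So
we may verify it for cochains using their $E_\infty$ structure, even though a
formality quasi-isomorphism need not respect that structure.

\begin{lemma}\label{le:formal}
If $A$ is formal and has weak dimension less than $d$ at $\fp$, then
$\Tor_s^{H^*A}(Y,X)=0$ for all $s\ge d$ and all $(H^*A)_\fp$-modules $X$ and $Y$.
\end{lemma}
\begin{proof}
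We may suppose that $A$ has zero differential. Starting with $X_0=X$, choose exact
sequences $0\to X_{i+1}\to F_i\to X_i\to0$ with $F_i$ free over $A_\fp$. Regard all the
terms as DG modules with zero differential. The connecting maps
$X_i\to\Sigma X_{i+1}$ are ghosts. The cohomology of $Y\otimes_AX_i$ is
$\bigoplus_s\Sigma^s\Tor^A_s(Y,X_i)$, and on it they induce the usual connecting
homomorphisms $\Tor^A_s(Y,X_i)\to\Tor^A_{s-1}(Y,X_{i+1})$. These are injective for
$s\ge1$. So for $s\ge d$ the composite of the first $d$ of them is both injective and
zero on $\Tor^A_s(Y,X)$.
\end{proof}

We call a compact Lie group \emph{$p$-nilpotent} if its component group has a normal
$p$-complement, whose inverse image acts on the identity component by inner
automorphisms. For finite groups this is the usual notion.

\begin{lemma}\label{le:O}
Let $N$ be an open normal subgroup of $G$ that acts on $G_0$ by inner automorphisms,
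with $|\pi_0N|$ prime to $p$. Then $N=G_0O$ for a finite normal $p'$-subgroup $O$ of
$G$ centralising $G_0$.
\end{lemma}
\begin{proof}
Put $D=C_N(G_0)$ and $Z=Z(G_0)$. Then $N=G_0D$, and $Z$ is central in $D$ of index
$m=|\pi_0N|$. The transfer $g\mapsto g^m$ is a homomorphism $D\to Z$. Let $n$ be the
$p'$-part of $|\pi_0Z|$, and let $O$ be the kernel of the homomorphism
$g\mapsto g^{mn}$ on $D$. This is a finite $p'$-group, normal in $G$. Every $n$th power
in $Z$ is an $mn$th power in $Z$, so $D=ZO$.
\end{proof}

\begin{lemma}\label{le:nilpotent}
Let $C$ be a $p$-nilpotent compact Lie group and $B=C^*BC$. There exists $d$ such that
for every $B$-module $Y$, any composite of $d$ ghosts of $B$-modules induces zero on
$H^*(Y\otimes_B-)$.
\end{lemma}
\begin{proof}
Factoring out a finite normal $p'$-subgroup does not change $B$ up to
quasi-isomorphism. So by Lemma~\ref{le:O} we may assume that $\pi_0C$ is a $p$-group.
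Let $d=\dim_\kk H^*C$.

The diagonal $BC\to BC\times BC$ has homotopy fibre $C$. So as a module over
$C^*(BC\times BC)\simeq B\otimes B$, the algebra $B$ is the derived global sections of
a local system of complexes with fibre $C^*C$. Filter this local system by its
Postnikov tower. The fundamental group of $BC\times BC$ is a finite $p$-group, so the
filtration refines to one of length $d$ whose quotients are shifts of the constant
system $\kk$. Thus $B$ has a filtration of length $d$ whose quotients are shifts of
$B\otimes B$.

It follows that $Y\otimes_BX\simeq(Y\otimes_\kk X)\otimes_{B\otimes B}B$ has a
filtration of length $d$, natural in $X$, whose quotients are shifts of
$Y\otimes_\kk X$. By the K\"unneth theorem, a ghost is zero on the cohomology of each
quotient. It therefore lowers the induced filtration of $H^*(Y\otimes_BX)$ by at least
one step.
\end{proof}

\begin{theorem}\label{th:centraliser}
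Suppose that $C^*BG$ is formal, and that $E$ is an elementary abelian $p$-subgroup of
$G$ whose centraliser is $p$-nilpotent. Then $H^*BC_G(E)$ is a polynomial ring.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{se:cent}. Restriction from $A=C^*BG$ to $B=C^*BC$ is
a map of $E_\infty$ algebras. Let $B_\fq$ be the localisation of $B$ with cohomology
$S_\fq$, and for an $A$-module $X$ put $X'=B_\fq\otimes_AX$. By
Proposition~\ref{pr:etale}\,(1) we have $H^*X'\cong S_\fq\otimes_RH^*X$, and a map $f$ of
$\fp$-local modules is a ghost if and only if $f'$ is.

Take $d$ as in Lemma~\ref{le:nilpotent}. Let $X_0\to\dots\to X_d$ be ghosts of
$\fp$-local $A$-modules, and let $Y$ be an $A$-module. Then each $Y\otimes_AX_i$ is a
$\fp$-local $A$-module, and
\[ (Y\otimes_AX_i)'\simeq(B\otimes_AY)\otimes_BX_i'. \]
By the lemma, $(Y\otimes_AX_0)'\to(Y\otimes_AX_d)'$ is a ghost, and hence so is
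$Y\otimes_AX_0\to Y\otimes_AX_d$. Thus $A$ has weak dimension less than $d$ at $\fp$.
Now apply in turn Lemma~\ref{le:formal}, Proposition~\ref{pr:etale}\,(2) and
Lemma~\ref{le:translate}\,(2).
\end{proof}

\section{Odd characteristic}\label{se:odd}

We need three classical facts. An extension of a finite group by a torus has a finite
subgroup meeting every component; see for example~\cite[\S3]{BG:formal}. By Minkowski's
lemma, an automorphism of finite order of a torus $T$ that fixes $T[p]$ pointwise is
trivial if $p$ is odd, and has trivial square if $p=2$. By It\^o's
theorem~\cite[IV.5.5]{Huppert}, if $p$ is odd then a finite group whose elements of
order $p$ are all central is $p$-nilpotent.

\begin{proposition}\label{pr:odd}
Let $p$ be odd. Suppose that $|\pi_0C_G(E)|$ is prime to $p$ for every elementary
abelian $p$-subgroup $E$ with $p$-nilpotent centraliser. Then every elementary abelian
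$p$-subgroup of $G$ lies in a torus, and $|\pi_0G|$ is prime to $p$.
\end{proposition}
\begin{proof}
First let $E$ be a maximal elementary abelian $p$-subgroup, and $C=C_G(E)$. The elements
of order $p$ in $C$ lie in $E$, and so are central. Thus $C$ contains neither $SU(2)$ nor
$SO(3)$, and $C_0$ is a torus. It is central in $C$ by Minkowski's lemma. Applying
It\^o's theorem to a finite subgroup meeting every component, we see that $C$ is
$p$-nilpotent. So $|\pi_0C|$ is prime to $p$, and $E$ lies in the torus $C_0$. This proves
the first assertion.

Now suppose that $p$ divides $|\pi_0G|$. Choose $E$ maximal among the elementary abelian
$p$-subgroups for which $p$ divides $|\pi_0C_G(E)|$. The hypothesis is inherited by
$C_G(E)$, so we may replace $G$ by this group. Then $E$ is central, and by maximality,
\begin{equation}\label{eq:max}
\text{no $p$-element of $G\setminus G_0$ commutes with an element of order $p$ outside $E$.}
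\end{equation}
We shall prove that $G$ is $p$-nilpotent, contradicting the hypothesis.

Choose a maximal torus $T$ and a system of positive roots. The subgroup of $N_G(T)$
preserving this system is an extension of $\pi_0G$ by $T$, so it contains a $p$-element
$g\notin G_0$. Let $\lambda\colon S^1\to T$ be the sum of the positive coroots, and $\zeta$
a primitive $p$th root of unity. Then $g$ commutes with $\lambda(\zeta)$, which is
therefore central by~\eqref{eq:max}. But every simple root takes the value
$\zeta^2\ne1$ on $\lambda(\zeta)$. So there are no roots, and $G_0=T$.

Put $W=G/T$ and $V=T[p]$. By the first paragraph, $V$ is the unique maximal elementary
abelian $p$-subgroup, and $E\ne V$. By~\eqref{eq:max}, we have $V^w=E$ for every
non-trivial $p$-element $w\in W$.

We claim that a Sylow $p$-subgroup $Q$ of $W$ is cyclic. If not, it contains a subgroup
$Q'\cong(\bZ/p)^2$. For $1\ne w\in Q'$, the elements of order $p$ in the torus $(T^w)_0$
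lie in $E$, so $Q'$ acts trivially on this torus by Minkowski's lemma. These tori generate
$T$, because $Q'$ has no faithful irreducible real representation. So $Q'$ acts trivially
on $T$, and $V=E$, a contradiction.

Let $w\in Q$ have order $p$, and let $\nu\colon T\to T^w$ be the norm map of
$\langle w\rangle$. Its image is a torus containing all $p$th powers in $T^w$, so
$T^w=\nu(T)V^w=\nu(T)E$. If $g$ is a lift of $w$ then $g^p\in T^w$ and
$(tg)^p=\nu(t)g^p$ for $t\in T$. So we may choose $g$ with $z=g^p\in E$. Moreover
$z\notin\nu(T)$, since all elements of order $p$ lie in $T$. Suppose that $y\in G$ maps into
$N_W(Q)$, so that $ygy^{-1}=tg^a$ with $t\in T$ and $a$ prime to $p$. As $z$ is central,
taking $p$th powers gives $z=\nu(t)z^a$. Hence $a\equiv1\pmod p$. Thus the $p'$-group
$N_W(Q)/C_W(Q)$ fixes $w$, and is therefore trivial. By Burnside's transfer theorem, $W$ has
a normal $p$-complement $O$.

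Finally, $V=V^O\times[V,O]$, and both factors are $w$-invariant. Since
$V^w=E\subseteq V^O$, the element $w$ has no non-trivial fixed points on the $p$-group
$[V,O]$. So $[V,O]=1$, and $O$ acts trivially on $T$ by Minkowski's lemma. Thus $G$ is
$p$-nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
The rational cohomology of $BG$ lies in even degrees, so (3) is equivalent to the
statement that $H^*BG$ lies in even degrees. By Theorems~\ref{th:Borel}
and~\ref{th:sufficient}, (4) implies (2). It also implies (3), since then
$H^*BG=(H^*BG_0)^{\pi_0G}$. Clearly (2) implies (1).

Assume (1) or (3), and let $C=C_G(E)$ be $p$-nilpotent. Then $H^*BC$ lies in even degrees.
In case (1) this follows from Theorem~\ref{th:centraliser}, and in case (3) from
Proposition~\ref{pr:etale}\,(3) and Lemma~\ref{le:translate}\,(1). In particular
$H^1BC=0$, so the $p$-nilpotent group $\pi_0C$ has order prime to $p$.
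Proposition~\ref{pr:odd} and Theorem~\ref{th:Borel} now give (4).
\end{proof}

\section{Characteristic two}\label{se:two}

In this section $p=2$. Polynomial cohomology no longer forces elementary abelian subgroups
into tori, and we use the following properties instead.

\begin{lemma}\label{le:poly}
Let $C$ be a compact Lie group with $H^*BC$ polynomial.
\begin{enumerate}
\item The maximal elementary abelian $2$-subgroups of $C$ are all conjugate.
\item If $\pi_0C$ is a $2$-group then $H^*BC'$ is polynomial for every open subgroup $C'$.
\item If $C=C'\times C''$ then $H^*BC'$ is polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
By Quillen~\cite{Quillen}, the conjugacy classes in (1) correspond to the minimal primes of
$H^*(BC;\bF_2)$. For (2), we may assume by induction that $C'$ has index two. The
corresponding class $x\in H^1BC$ belongs to a set of polynomial generators, and the Gysin
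sequence gives $H^*BC'=H^*BC/(x)$. In (3), $H^*BC'$ is an algebra retract of $H^*BC$, and so
has finite global dimension.
\end{proof}

\begin{lemma}\label{le:That}
Let $S$ be a connected compact Lie group with simple Lie algebra, maximal torus $T$ and
centre $Z\ne1$. Put $\hat T=\{t\in T\mid t^2\in Z\}$. Then $C_S(\hat T)=T$.
\end{lemma}
\begin{proof}
It suffices to show that the kernel $N$ of the action of the Weyl group on $\hat T$ is
trivial. Let $\Lambda\subset\Lambda'$ be the inverse images of $1$ and $Z$ in the Lie algebra
$\mathfrak t$ of $T$. For $w\in N$ we have $(1-w)\Lambda'\subseteq2\Lambda$. So $w^2=1$ by
Minkowski's lemma, and $N$ is abelian. The idempotent $(1+w)/2$ preserves both lattices and
induces the identity on $\Lambda'/\Lambda\ne0$. Hence the product of these idempotents, which
is the projection onto $\mathfrak t^N$, is non-zero. As $N$ is normal and the Weyl group acts
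irreducibly and faithfully on $\mathfrak t$, we have $N=1$.
\end{proof}

\begin{theorem}\label{th:two}
If $|\pi_0G|$ is odd and $C^*BG$ is formal, then $H^*BG_0$ is a polynomial ring.
\end{theorem}
\begin{proof}
Write $K=G_0$. After factoring out the odd part of the centre of $[K,K]$, we may assume that
the simple factors of $K$ (its connected normal subgroups with simple Lie algebra) have centres
that are $2$-groups.

Call an elementary abelian $2$-subgroup $E$ of $K$ \emph{good} if $C_G(E)$ acts on $K$ by inner
automorphisms. Apply Lemma~\ref{le:O} to the group of all elements of $G$ that act on $K$ in
this way. It shows that for good $E$ we have $C_G(E)=C_K(E)O$, where $O$ is normal of odd order
and centralises $K$. Since $K$ is connected, $\pi_0C_K(E)$ is a
$2$-group~\cite[Proposition~A.4]{JMO}. So $C_G(E)$ is $2$-nilpotent, and
$H^*BC_G(E)\cong H^*BC_K(E)$. By Theorem~\ref{th:centraliser},
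\begin{equation}\label{eq:good}
\text{$H^*BC_K(E)$ is polynomial whenever $E$ is good.}
\end{equation}
This is our only use of formality. Enlarging $E$ by $Z(K)[2]$ does not change $C_K(E)$, so
\eqref{eq:good} remains true if we replace $G$ by the centraliser of $Z(K)[2]$, and we do so.
Since $|\pi_0G|$ is odd, $G$ now centralises all $2$-elements of $Z(K)$. It therefore centralises
$Z(K)_0$ and the centres of the simple factors.

To recognise good subgroups we use three observations about an element $g\in G$. Each rests on the
fact that an odd power of $g$ lies in $K$.
\begin{enumerate}
\item[(a)] If $g$ preserves a set of two simple factors, then it normalises each of them.
\item[(b)] If $g$ normalises a simple factor $S\not\cong PSO(8)$, then it is inner on $S$. For the
only non-trivial outer automorphisms of odd order are the trialities, and these permute the three
central involutions of $\mathit{Spin}(8)$ cyclically.
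\item[(c)] If $g$ normalises a closed connected normal subgroup $L$ of $K$, with maximal torus $T_L$,
and centralises $T_L[2]$, then it is inner on $L$. For after multiplying by an element of
$C_L(T_L[2])$ we may assume that $g$ normalises $T_L$. Then $g^2$ centralises $T_L$ by Minkowski's
lemma, and so is inner on $L$.
\end{enumerate}

\emph{Every simple factor $S$ with centre $Z\ne1$ is normal in $G$.}
Suppose not. Then $S$ has an odd number $m\ge3$ of conjugates $S_1,\dots,S_m$, and $S_i\cap S_j=Z$
for $i\ne j$. Choose isomorphisms $S\to S_i$, $x\mapsto x_i$, given by conjugation in $G$; they are
the identity on $Z$. Let $L$ be the product of $Z(K)_0$ and the remaining simple factors, a normal
subgroup of $G$. If $x\in S\setminus Z$ and $x^2\in Z$, then $x_ix_j^{-1}$ is an involution for
$i\ne j$. An element $g\in G$ commuting with it normalises $S_i$ and $S_j$ by (a), and it follows that
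\begin{equation}\label{eq:pair}
gx_ig^{-1}\in x_iZ,\qquad gx_jg^{-1}\in x_jZ.
\end{equation}

Suppose first that $|\pi_1S|$ is odd. The universal cover of $S$ is then one of $SU(2n)$, $Sp(n)$,
$\mathit{Spin}(n)$, $E_7$. Each contains a copy of $SU(2)$ whose involution is central: take the
diagonal copy in the first two cases, $\mathit{Spin}(3)$ in the third, and the principal copy in the
last. So $S$ contains a quaternion group $\langle a,b\rangle$ with $1\ne a^2=b^2=[a,b]\in Z$. Let $E$
be generated by $T_L[2]$, the element $a_1a_2^{-1}$, and the elements $a_ia_{i+1}^{-1}$ for even $i$
with $4\le i<m$. This is good by (a)--(c). The involutions $u=b_1b_2^{-1}$ and $v=a_2a_3^{-1}$ lie in
$C_K(E)$. By~\eqref{eq:pair}, every conjugate of $v$ in $C_K(E)$ lies in $a_2S_3$, and so fails to
commute with $u$. This contradicts~\eqref{eq:good} and Lemma~\ref{le:poly}\,(1).

Suppose next that $|\pi_1S|$ is even, and take $\hat T\subseteq T\subseteq S$ as in
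Lemma~\ref{le:That}. Let $E$ be generated by $T_L[2]$ and the elements $t_it_j^{-1}$ with $t\in\hat T$
and $2\le i<j\le m$. Again $E$ is good, so $C_0=C_K(E)_0$ has polynomial cohomology by
\eqref{eq:good} and Lemma~\ref{le:poly}\,(2). The group $C_0$ contains $S_1$ and $T_2$, and it
centralises $\hat T_2$ by~\eqref{eq:pair} and connectedness. Choose a maximal elementary abelian
$2$-subgroup $F$ of $C_0$ containing $t_1t_2^{-1}$ for all $t\in\hat T$. Then $F$ centralises
$\hat T_1$, so $F\cap S_1\subseteq T_1$ by Lemma~\ref{le:That}. By Lemma~\ref{le:poly}\,(1), every
elementary abelian $2$-subgroup of $S_1$ is conjugate into $F\cap S_1$, and so lies in a torus. This
contradicts Theorem~\ref{th:Borel}, because $H^2(S;\bZ)$ has $2$-torsion. The claim is proved.

Now let $S_1,\dots,S_n$ denote the simple factors with trivial centre, and choose maximal tori
$T_i\subseteq S_i$. We have
\[ K=K'\times S_1\times\dots\times S_n, \]
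where $K'$ is the product of $Z(K)_0$ and the other simple factors. By the claim and (b), $G$ acts on
$K'$ by inner automorphisms. The subgroup $\prod_iT_i[2]$ is good by (c), and $K'$ is a direct factor
of its centraliser in $K$. So $H^*BK'$ is polynomial. If $S_j\not\cong PSO(8)$ then
$E_j=\prod_{i\ne j}T_i[2]$ is good by (b) and (c), and in the same way $H^*BS_j$ is polynomial.

It remains to exclude $S_j=PSO(8)$. Let $x$ and $y$ be the images in $S_j$ of
$\operatorname{diag}(-1,-1,1,\dots,1)$ and of a complex structure commuting with it. These involutions
are not conjugate, since their lifts to $SO(8)$ square to $1$ and $-1$. A triality or its inverse
carries the class of $x$ to that of $y$, so no triality fixes $x$. Hence $E_j\times\langle x\rangle$ is
good, and $C_{S_j}(x)$ has polynomial cohomology. This centraliser contains $y$ and the image $\Delta$
of the group of diagonal matrices. A matrix whose image centralises $\Delta$ commutes with every
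diagonal matrix in $SO(8)$ of non-zero trace, and so is diagonal. Thus $\Delta$ is maximal elementary
abelian. But it contains no conjugate of $y$, contrary to Lemma~\ref{le:poly}\,(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sufficiency is Theorem~\ref{th:sufficient} with $N=G_0$. Necessity follows from
Theorems~\ref{th:odd} and~\ref{th:Borel} if $p$ is odd, and from Theorem~\ref{th:two} if $p=2$.
\end{proof}

For finite groups we use a theorem of Ward~\cite{Ward} (see also~\cite[\S56]{BJ}): a non-abelian
finite $2$-group with no section isomorphic to $Q_8$ has a characteristic subgroup of index two.

\begin{proof}[Proof of Theorem~\ref{th:Q8}]
If a Sylow $2$-subgroup is elementary abelian, then restriction to its normaliser is an isomorphism in
cohomology, and Theorem~\ref{th:sufficient} applies to the normaliser.

Conversely, suppose that $C^*BG$ is formal and that $G$ has an element of order four. Choose $E$ maximal
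among the elementary abelian $2$-subgroups for which $C=C_G(E)$ has an element of order four. Such an
element commutes with no involution in $C\setminus E$. The group $C$ is not $2$-nilpotent, for otherwise
its Sylow $2$-subgroups would have polynomial cohomology by Theorem~\ref{th:centraliser}, and then so
would $\bZ/4$ by Lemma~\ref{le:poly}\,(2). By Frobenius' normal complement theorem, some $2$-subgroup $Q$
of $C$ is normalised but not centralised by an element $y\in C$ of odd order. Choose $Q$ as large as
possible; in particular $E\subseteq Q$.

The group $Q_1=[Q,y]$ satisfies $[Q_1,y]=Q_1$, so it has no characteristic subgroup of index two. By
Ward's theorem it is abelian, and hence $C_{Q_1}(y)=1$ and $Q_1\cap E=1$. As $Q_1$ is a non-trivial normal
subgroup of $Q$, it contains a central involution of $Q$, which lies outside $E$. So $Q$ has no element of
order four. Thus $Q$ is elementary abelian, and is not a Sylow subgroup of $C$.

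Put $N=N_C(Q)$, and let $N_1$ be the kernel of the action of $N$ on $Q/E$. Choose $t\in N\setminus Q$ with
$t^2\in Q$. If $t$ does not centralise $Q$ then $tQ$ contains an element of order four, and so
$[Q,t]\subseteq C_Q(t)=E$. In either case $t\in N_1$, so a Sylow $2$-subgroup $Q'$ of $N_1$ properly
contains $Q$. By coprime action $y\notin N_1$, so $N/N_1$ is not a $2$-group. The Frattini argument gives
$N=N_1N_N(Q')$. Hence $Q'$ is normalised by an element of odd order outside $N_1$, and such an element does
not centralise it. This contradicts the choice of $Q$.
\end{proof}

\section{Final remarks}\label{se:final}

By Borel's work~\cite{Borel}, condition (4) of Theorem~\ref{th:odd} can be read off directly. For odd $p$,
formality fails exactly when $p$ divides $|\pi_0G|$, or $\pi_1G_0$ has $p$-torsion, or $p=3$ and there is a
simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$, or $p=5$ and there is one of type $E_8$.

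If $p$ does not divide $|N_G(T)/T|$, then it does not divide $|\pi_0G|$, and $H^*BG_0$ is polynomial on
even generators. So Theorem~\ref{th:sufficient} contains the main theorem of~\cite{BG:formal} and
Theorem~5.1 of~\cite{Horel}. Its $E_2$ statement is obtained by running Horel's argument with $G_0$ in
place of $T$. An example outside the scope of those theorems is $U(3)\rtimes\bZ/2$ at $p=3$, with $\bZ/2$
acting by complex conjugation. Its cochains are formal, and its cohomology
$\kk[c_1^2,c_2,c_1c_3,c_3^2]$ is not polynomial. In the negative direction, the case of a finite group with
cyclic Sylow $p$-subgroups was known from the explicit calculations in~\cite{BG:cyclic}.

The case $E=1$ of Theorem~\ref{th:centraliser} is a standard consequence of the Eilenberg--Moore theorem.
The link between $p$-nilpotent centralisers and regularity of $C^*BG$ comes from the nucleus of Benson,
Carlson and Robinson~\cite{BCR}, and from the conjectures of Benson and Greenlees~\cite{BG:sing} relating it
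to the singularity category. Peirce~\cite{Peirce} uses formality to identify the nucleus with the singular
locus of $H^*BG$ when $|N_G(T)/T|$ is invertible. Here that connection is used to obstruct formality.

In Theorem~\ref{th:odd}, $E_2$ cannot be replaced by $E_3$ if $G$ has positive dimension; this is an instance
of Mandell's observation that Steenrod operations obstruct higher formality. Indeed, if (4) holds then
$H^*(BT;\bF_p)=\bF_p[x_1,\dots,x_n]$ is free over $H^*(BG_0;\bF_p)$, of rank the order of the Weyl group of
$G_0$, and that group acts faithfully. So its field of fractions is separable over that of
$H^*(BG;\bF_p)$, and some $f\in H^{2m}(BG;\bF_p)$ is not a $p$th power in $H^*(BT;\bF_p)$. Then
$\mathcal P^{m-1}f=\sum_ix_i(\partial f/\partial x_i)^p$ is non-zero. On classes of degree $2m$, this
operation is defined by the $E_3$ structure, and it vanishes for strictly commutative algebras.

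The case left open is that of $p=2$ and $|\pi_0G|$ even. If $G$ is $2$-nilpotent, then
Theorems~\ref{th:sufficient} and~\ref{th:centraliser} show that $C^*BG$ is formal exactly when $H^*BG$ is
polynomial, and Theorem~\ref{th:Q8} deals with finite groups not involving $Q_8$. But a group such as
$SL(2,3)$ has no elementary abelian $2$-subgroup with $2$-nilpotent centraliser, so that
Theorem~\ref{th:centraliser} says nothing about it. We do not know a criterion that covers such groups.

\end{document}
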